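\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\oc}{{\overline c}}
\newcommand{\tw}{\widetilde w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{An elementary proof of convergence to generalized traveling waves
for the mean curvature flow with periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cesaroni and Novaga proved that a periodic graph moving by forced mean curvature in a
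fibered medium, viewed from its highest point, converges along subsequences to a
generalized traveling wave of maximal speed. We give a short proof under the same
assumptions, in which a two-point maximum principle and a subadditivity argument replace
the regularity theory of minimal surfaces. The existence of the wave is obtained as a
consequence, and the convergence holds in a stronger topology.
\end{abstract}

\section{Introduction}

This note deals with graphs which move by mean curvature under a periodic force that is
constant along vertical lines. The height of the graph solves
\begin{equation}\label{flow}
\begin{cases}
u_t=\sqrt{1+|Du|^2}\left(\dv\dfrac{Du}{\sqrt{1+|Du|^2}}+g(x)\right)
&\text{in }(0,+\infty)\times\T^n,\\[2mm]
u(0,\cdot)=u_0&\text{in }\T^n,
\end{cases}
\end{equation}
where $\T^n=\R^n/\Z^n$ and $g,u_0$ are Lipschitz functions. The force may change sign.
The only further requirement is that
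\begin{equation}\label{gcond}
\int_A g\,dx>\Per(A,\T^n)\qquad\text{for some set }A\subseteq\T^n .
\end{equation}

For large times one expects $u$ to resemble a traveling wave $\psi(x)+ct$. Waves defined on
the whole torus are known to exist under additional conditions on $g$, see \cite{LS,DKY,CLS}.
In general, however, part of the graph may fall behind, and one has to allow profiles
$\psi$ which equal $-\infty$ outside an open set $E_\psi$. Cesaroni and Novaga \cite{CN}
constructed such generalized waves as minimizers of an exponentially weighted area
functional, at a critical speed $\oc>0$. Their main result \cite[Thm.~4.7]{CN} is that
every diverging sequence of times has a subsequence $t_k$ for which
\begin{equation}\label{CNthm}
u(t_k,\cdot)-\max_{\T^n}u(t_k,\cdot)\longrightarrow
\begin{cases}
\psi&\text{in }C^{1+\alpha}_{\rm loc}(E_\psi),\text{ for all }\alpha\in(0,1),\\
-\infty&\text{locally uniformly in }\T^n\setminus\overline{E_\psi},
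\end{cases}
\end{equation}
where $\psi$ is one of these waves.\footnote{We use the numbering of the arXiv version of
\cite{CN}. The display in its Theorem 4.7 is misprinted with $w=u-\oc t$ in place of
$\tw=u-\max u$. Formula \eqref{CNthm} is the statement given in the introduction of
\cite{CN} and treated in the proof.}

The proof in \cite{CN} rests on geometric measure theory. The wave is first found by
minimization in $BV$, and is then studied through density estimates and the partial
regularity of hypersurfaces of prescribed mean curvature. A blow-up to minimal cones shows
that it can serve as a barrier, and the passage to the limit uses the compactness and
regularity of quasi-minimizers of the perimeter. This approach was adapted to cylinders with
Neumann conditions in \cite{CMN}. We also mention \cite{GK}, on the speeds of the
fastest and slowest parts of a front, and \cite{GM}, where convergence is proved
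for a contact angle problem provided that a classical wave exists.

Here we work only with classical solutions of \eqref{flow}, and we do not construct the wave
in advance. The argument is based on two estimates. In Proposition \ref{lip} we show that,
for a large constant $K$,
\[
e^{K\left(u(t,\cdot)-\max u(t,\cdot)\right)}\quad\text{is Lipschitz continuous, uniformly in }t .
\]
The Arzel\`a--Ascoli theorem then gives the profile $\psi$, the set $E_\psi$ and the
behavior at $\partial E_\psi$ all at once. In Proposition \ref{lower} we show that
\[
\max u(t,\cdot)\ge\oc t+\min u_0 .
\]
This keeps the weight in the energy dissipation away from zero near the top of the graph,
and so forces the limit to travel with speed $\oc$.

The result is Theorem \ref{main}. It contains \eqref{CNthm}, with convergence in
$C^{2+\alpha}_{\rm loc}(E_\psi)$ and uniform divergence on all of $\T^n\setminus E_\psi$.
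Moreover, in every dimension the limit tends to $-\infty$ at each point of $\partial E_\psi$.
After the theorem we recover from it, and from the same estimates, the existence of waves
and the other asymptotic results of \cite{CN} under \eqref{gcond}.
We neither use nor reprove the results of \cite{CN} on the structure of arbitrary minimizers
and on the regularity of $\partial E_\psi$.

The individual tools are known. The functional, the critical speed and the energy identity are
those of \cite{CN}, and follow ideas of Fife and McLeod \cite{FM} and Muratov \cite{Mu}.
Weighting a gradient estimate by an exponential of the height is Korevaar's device \cite{Ko};
see \cite{CM} for the unforced flow. The closest estimate we know is due to Gao and Ma
\cite[Prop.~3.1 and Rem.~3.2]{GM}, who use this weight, for smooth forcing and also in a moving
frame, to bound the gradient by an exponential of the space-time oscillation. We prove our bound
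by doubling the variables, as in Kruzhkov \cite{Kr} and Andrews and Clutterbuck \cite{AC}, so that
$g$ is never differentiated. Subadditivity of the maximum was used to obtain asymptotic speeds by Giga,
Mitake, Ohtsuka and Tran \cite{GMOT}. What we add is the observation that a gradient bound in
terms of the depth below the current maximum gives all the compactness needed, even when the
oscillation is unbounded, and that subadditivity makes a barrier unnecessary.

\section{Notation and classical results}

Functions on $\T^n$ are identified with periodic functions on $\R^n$, and integrals and maxima are
taken over $\T^n$ unless otherwise stated. We set
\[
\gamma:=\|g\|_\infty,\qquad L:=\Lip(g),\qquad \omega:=\max u_0-\min u_0,\qquad
a(p):=I-\frac{p\otimes p}{1+|p|^2},
\]
so that the equation in \eqref{flow} reads $u_t=\tr\big(a(Du)D^2u\big)+g\sqrt{1+|Du|^2}$.

If $u_1$ is a classical subsolution and $u_2$ a classical supersolution, both continuous up to
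$t=0$, then $\max(u_1-u_2)(t,\cdot)$ is nonincreasing in $t$. This \emph{comparison principle}
follows by inspecting a maximum point of $u_1-u_2-\eps t$.

We need two more standard facts. The first is the well-posedness of the problem, which is
presupposed in \eqref{CNthm} (see also Remark \ref{wp}).

\begin{theorem}\label{exist}
Problem \eqref{flow} has a unique solution $u\in C([0,+\infty)\times\T^n)$ which is locally of class
$C^{1+\alpha/2,\,2+\alpha}$ in $(0,+\infty)\times\T^n$ for all $\alpha\in(0,1)$.
If $u_0$ is smooth, this regularity holds up to $t=0$.
\end{theorem}

The second is the interior estimate for uniformly parabolic equations, that is, the H\"older estimate
for the gradient \cite[Ch.~VI, \S1]{LSU} followed by the Schauder estimates \cite[Ch.~IV, \S10]{LSU}.

\begin{theorem}\label{interior}
Let $u$ be the solution of \eqref{flow}, let $t_0>1$ and $\alpha\in(0,1)$. Suppose that $|Du|$ and the
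oscillation of $u$ are at most $N$ in $[t_0-1,t_0+1]\times B_{2r}(x_0)$. Then the norms of $u_t$ and $D^2u$ in
$C^{\alpha/2,\,\alpha}\big([t_0-\frac12,t_0+\frac12]\times B_r(x_0)\big)$ are bounded by a constant which
depends only on $n,\alpha,r,N,\gamma$ and $L$.
\end{theorem}

\section{Speed and minimality of generalized traveling waves}

By a \emph{generalized traveling wave} with speed $c>0$ we mean a continuous function
$\psi:\T^n\to[-\infty,+\infty)$ such that the open set $E_\psi:=\{\psi>-\infty\}$ is not empty,
$\psi\in C^2(E_\psi)$, and
\begin{equation}\label{wave}
-\dv\frac{D\psi}{\sqrt{1+|D\psi|^2}}+\frac{c}{\sqrt{1+|D\psi|^2}}=g\qquad\text{in }E_\psi .
\end{equation}
By continuity, $\psi$ tends to $-\infty$ at every point of $\partial E_\psi$, and $\phi-\psi$ attains its
minimum in $E_\psi$ whenever $\phi\in C^1(\T^n)$. Thus both boundary conditions considered in \cite{CN} hold.
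The boundary of the subgraph of $\psi$ is just the $C^2$ graph over $E_\psi$, so $E_\psi$ is also the set
which has this name in \cite{CN}.

Following \cite{CN}, for $c>0$ and $0\le\Psi\in BV(\T^n)$ we let
\[
G_c(\Psi):=\int\sqrt{c^2\Psi^2+|D\Psi|^2}-\int g\Psi\,dx ,
\]
where the first term is the total variation of the vector measure $(c\Psi\,dx,D\Psi)$.
We put $F_c(\phi):=G_c(e^{c\phi}/c)$ whenever $e^{c\phi}\in BV(\T^n)$, with $e^{-\infty}=0$. In particular
\[
F_c(\phi)=\int e^{c\phi}\Big(\sqrt{1+|D\phi|^2}-\frac gc\Big)dx\qquad\text{for }\phi\in C^1(\T^n).
\]
The critical speed of \cite[Prop.~3.1]{CN} is the number
\[
\oc:=\sup\{c>0:\ G_c\text{ takes a negative value}\}.
\]

\begin{lemma}\label{speed}
Under assumption \eqref{gcond} we have $0<\oc\le\max g$ and $F_\oc\ge0$. For each $c\in(0,\oc)$ there is
$\phi\in C^\infty(\T^n)$ with $F_c(\phi)<0$.
\end{lemma}

\begin{proof}
By \eqref{gcond}, $G_c(\chi_A)=\Per(A,\T^n)+c|A|-\int_Ag$ is negative for small $c$, whereas $G_c\ge0$ for
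$c\ge\max g$. Hence $0<\oc\le\max g$. Since $G_c(\Psi)$ is continuous and nondecreasing in $c$, we have
$G_\oc\ge0$, and for each $c\in(0,\oc)$ there is $\Psi$ with $G_c(\Psi)<0$. Convolution with a mollifier $\rho_\eps$
does not increase the total variation of a measure, so $G_c(\Psi*\rho_\eps+\eps)<0$ for small $\eps$.
Define $\phi$ by $e^{c\phi}/c=\Psi*\rho_\eps+\eps$.
\end{proof}

\begin{lemma}\label{minimal}
A generalized traveling wave $\psi$ with speed $c$ satisfies $e^{c\psi}\in W^{1,1}(\T^n)$ and $F_c(\psi)=0$.
Consequently $c\le\oc$, and if $c=\oc$ then $\psi$ minimizes $F_\oc$.
\end{lemma}

\begin{proof}
Let $\Psi:=e^{c\psi}/c$. For $\eps>0$ the function $\Psi_\eps:=(\Psi-\eps)^+$ is Lipschitz and has compact
support in $E_\psi$. Testing \eqref{wave} with it gives
\[
\int_{\{\Psi>\eps\}}\frac{c\Psi|D\psi|^2+c\Psi_\eps}{\sqrt{1+|D\psi|^2}}\,dx=\int g\Psi_\eps\,dx .
\]
As $\eps\downarrow0$, the integrand on the left increases to
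$c\Psi\sqrt{1+|D\psi|^2}=\sqrt{c^2\Psi^2+|D\Psi|^2}$, and therefore
\[
\int_{E_\psi}\sqrt{c^2\Psi^2+|D\Psi|^2}\,dx=\int g\Psi\,dx<+\infty .
\]
It follows that $\Psi_\eps\to\Psi$ in $W^{1,1}(\T^n)$, that $D\Psi=0$ a.e.\ outside $E_\psi$, and that
$G_c(\Psi)=0$. Since $\Psi\not\equiv0$, we get $G_{c'}(\Psi)<0$ for $0<c'<c$, whence $c\le\oc$.
The last assertion holds because $F_\oc\ge0$.
\end{proof}

\section{Compactness and long-time behavior}

Throughout this section $u$ is the solution of \eqref{flow}, and
\[
m(t):=\max u(t,\cdot),\qquad \tw(t,x):=u(t,x)-m(t)\le0 .
\]

\begin{lemma}\label{time}
For all $s,t\ge0$ and $x\in\T^n$ we have $|u(t,x)-u(s,x)|\le\omega+\gamma|t-s|$.
\end{lemma}

\begin{proof}
Comparison with $\min u_0-\gamma t$ and $\max u_0+\gamma t$ gives $|u(h,\cdot)-u_0|\le\omega+\gamma h$ for $h\ge0$.
Now compare the solutions $u(\cdot+h,\cdot)$ and $u$.
\end{proof}

The next estimate is the main step.

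\begin{proposition}\label{lip}
Let $K:=4(\gamma+L)+2$ and $\Lambda:=\max\{3,\Lip(u_0)\}$. For every $T>0$ the function $e^{K\tw(T,\cdot)}$
is Lipschitz with constant $K\Lambda e^{K\omega}$. Equivalently,
\begin{equation}\label{grad}
|Du|\le\Lambda\,e^{K(\omega-\tw)}\qquad\text{in }(0,+\infty)\times\T^n .
\end{equation}
\end{proposition}

\begin{proof}
Fix $T$ and, for $0\le t\le T$, set
\[
U(t,x):=\exp\Big(K\big[u(t,x)-m(T)-\omega-\gamma(T-t)\big]\Big).
\]
By Lemma \ref{time}, $0<U\le1$. From $U_t=KU(u_t+\gamma)$, $DU=KU\,Du$ and
$D^2U=KU(D^2u+K\,Du\otimes Du)$ we obtain
\begin{equation}\label{eqU}
U_t-\tr\big(a(Du)D^2U\big)=KU\left(g\sqrt{1+|Du|^2}+\gamma-K\frac{|Du|^2}{1+|Du|^2}\right).
\end{equation}
Since $e^{K\tw(T,\cdot)}=e^{K\omega}U(T,\cdot)$, it suffices to show that
\[
\Phi(t,x,y):=U(t,x)-U(t,y)-K\Lambda|x-y|\le0\qquad\text{on }[0,T]\times\R^n\times\R^n .
\]
If this fails then, $U$ being bounded and periodic, $\Phi$ attains a positive maximum at some point $(t,x,y)$.
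Clearly $x\ne y$. Also $t>0$, because $U\le1$ implies $\Lip(U(0,\cdot))\le K\Lip(u_0)\le K\Lambda$.
We omit $t$ from the notation and write
\[
\xi:=\frac{x-y}{|x-y|},\qquad X:=D^2U(x),\qquad Y:=D^2U(y).
\]
The first order conditions are $DU(x)=DU(y)=K\Lambda\xi$. Thus, both at $x$ and at $y$,
\begin{equation}\label{first}
Du=\frac{\Lambda}{U}\,\xi,\qquad a(Du)=P+\frac{\xi\otimes\xi}{1+|Du|^2},
\qquad\text{where }P:=I-\xi\otimes\xi .
\end{equation}
Translating $x$ and $y$ together does not change $|x-y|$, so $X\le Y$. Moving only one of them in the
direction $\xi$ changes $|x-y|$ linearly, so $X\xi\cdot\xi\le0\le Y\xi\cdot\xi$. Hence
\begin{equation}\label{second}
\tr\big(a(Du(x))X\big)\le\tr(PX)\le\tr(PY)\le\tr\big(a(Du(y))Y\big).
\end{equation}
By \eqref{first}, the right-hand side of \eqref{eqU} at $z\in\{x,y\}$ equals $KH(z,U(z))$, where
\[
H(z,s):=g(z)\sqrt{s^2+\Lambda^2}+\gamma s-K\frac{\Lambda^2s}{s^2+\Lambda^2}.
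\]
As $\Phi_t\ge0$ at the maximum point, \eqref{eqU} and \eqref{second} give
\begin{equation}\label{H}
H(x,U(x))\ge H(y,U(y)).
\end{equation}
On the other hand, for $0\le s\le1$ the function $H(\cdot,s)$ is $2L\Lambda$-Lipschitz and,
since $s^2/\Lambda^2\le1/9$,
\[
\partial_sH\le2\gamma-K\,\frac{1-s^2/\Lambda^2}{(1+s^2/\Lambda^2)^2}\le2\gamma-\frac K2=-(2L+1).
\]
The maximum of $\Phi$ is positive, so $U(x)-U(y)>\Lambda|x-y|$. Therefore
\[
H(x,U(x))-H(y,U(y))\le2L\Lambda|x-y|-(2L+1)\big(U(x)-U(y)\big)<0,
\]
which contradicts \eqref{H}.
\end{proof}

We next prove the energy identity of \cite{CN}, for an arbitrary speed.

\begin{lemma}\label{energy}
For all $c>0$ and $t>0$,
\[
\frac{d}{dt}F_c\big(u(t,\cdot)-ct\big)=-\int\frac{e^{c(u-ct)}\,(u_t-c)^2}{\sqrt{1+|Du|^2}}\,dx\le0 .
\]
\end{lemma}

\begin{proof}
After an integration by parts, the derivative of $F_c$ at $\phi\in C^2(\T^n)$ in the direction $\eta$ is
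\[
F_c'(\phi)\eta=-\int e^{c\phi}\left(\dv\frac{D\phi}{\sqrt{1+|D\phi|^2}}+g-\frac{c}{\sqrt{1+|D\phi|^2}}\right)\eta\,dx .
\]
Let $w(t):=u(t,\cdot)-ct$. By the mean value theorem,
$F_c(w(t+h))-F_c(w(t))=F_c'(\phi_h)\big(w(t+h)-w(t)\big)$ for some $\phi_h$ on the segment between $w(t)$
and $w(t+h)$. Divide by $h$, let $h\to0$, so that $\phi_h\to w(t)$ in $C^2(\T^n)$, and use \eqref{flow}.
\end{proof}

From now on we assume \eqref{gcond}.

\begin{proposition}\label{lower}
For all $t\ge0$ we have $m(t)\ge\oc t+\min u_0$.
\end{proposition}

\begin{proof}
Let $z$ be the solution with initial datum $0$, and let $\mu(t):=\max z(t,\cdot)$. By comparison
$u\ge z+\min u_0$, so we have to show that $\mu(t)\ge\oc t$. Comparison also gives
$z(s+t,\cdot)\le\mu(s)+z(t,\cdot)$, and hence
\begin{equation}\label{subadd}
\mu(s+t)\le\mu(s)+\mu(t).
\end{equation}
Fix $c\in(0,\oc)$ and, by Lemma \ref{speed}, a smooth $\phi$ with $F_c(\phi)<0$. Adding a constant to $\phi$
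does not change the sign of $F_c(\phi)$, so we may assume $\phi\le0$. The solution $u^\phi$ starting from
$\phi$ then lies below $z$, and Lemma \ref{energy} yields
\[
0>F_c(\phi)\ge F_c\big(u^\phi(t,\cdot)-ct\big)\ge-\frac\gamma c\,e^{c(\mu(t)-ct)}\qquad\text{for all }t\ge0 .
\]
Thus $\mu(t)\ge ct-C_c$, with $C_c$ independent of $t$. By \eqref{subadd}, for every integer $j\ge1$,
\[
\mu(t)\ge\frac{\mu(jt)}{j}\ge ct-\frac{C_c}{j}.
\]
Let first $j\to\infty$ and then $c\uparrow\oc$.
\end{proof}

We can now prove the theorem of Cesaroni and Novaga.

\begin{theorem}\label{main}
Let $g$ and $u_0$ be Lipschitz on $\T^n$, assume \eqref{gcond}, and let $u$ be the solution of \eqref{flow}.
Every sequence $t_k\to+\infty$ has a subsequence along which
\[
u(t_k,\cdot)-\max u(t_k,\cdot)\longrightarrow
\begin{cases}
\psi&\text{in }C^{2+\alpha}_{\rm loc}(E_\psi),\text{ for all }\alpha\in(0,1),\\
-\infty&\text{uniformly in }\T^n\setminus E_\psi .
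\end{cases}
\]
Here $\psi$ is a generalized traveling wave with speed $\oc$, it minimizes $F_\oc$, and $\max\psi=0$.
\end{theorem}

\begin{proof}
We may assume $t_k\ge2$. The positive functions $e^{K\tw(t_k,\cdot)}$ have maximum $1$ and, by Proposition
\ref{lip}, are equi-Lipschitz. Along a subsequence they converge uniformly to a function that we write as
$e^{K\psi}$, where $\psi:\T^n\to[-\infty,0]$ is continuous and $\max\psi=0$. Taking logarithms, we see that
$\tw(t_k,\cdot)$ tends to $\psi$ locally uniformly in $E_\psi=\{\psi>-\infty\}$, and to $-\infty$ uniformly
in $\T^n\setminus E_\psi$.

Let $B_{2r}=B_{2r}(x_0)$, with $r<1/4$, be a ball whose closure lies in $E_\psi$, and let
$Z_k:=[t_k-1,t_k+1]\times B_{2r}$. Below, $C$ denotes constants independent of $k$.
We have $\tw(t_k,\cdot)\ge-C$ in $B_{2r}$, and by Lemma \ref{time} the function $\tw$ changes by at most
$2(\omega+\gamma)$ in a unit of time. Hence $\tw\ge-C$ in $Z_k$. From \eqref{grad} and
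Proposition \ref{lower} we get
\begin{equation}\label{bounds}
|Du|\le C\qquad\text{and}\qquad u-\oc t\ge\tw+\min u_0\ge-C\qquad\text{in }Z_k .
\end{equation}
Since $F_\oc\ge0$, Lemma \ref{energy} gives
\begin{equation}\label{diss}
\int_1^{+\infty}\!\!\int\frac{e^{\oc(u-\oc t)}\,(u_t-\oc)^2}{\sqrt{1+|Du|^2}}\,dx\,dt
\le F_\oc\big(u(1,\cdot)-\oc\big)<+\infty .
\end{equation}
By \eqref{bounds}, the factor multiplying $(u_t-\oc)^2$ is bounded below on $Z_k$ by a positive constant
independent of $k$. Therefore
\begin{equation}\label{L2}
\iint_{Z_k}(u_t-\oc)^2\,dx\,dt\longrightarrow0 .
\end{equation}

By \eqref{bounds} and Lemma \ref{time}, Theorem \ref{interior} applies in $Z_k$ with $N$ independent of $k$.
So $u_t$ is H\"older continuous on $[t_k-\frac12,t_k+\frac12]\times B_r$, uniformly in $k$, and
\eqref{L2} implies that $u_t(t_k,\cdot)\to\oc$ in $B_r$. Moreover, the functions $\tw(t_k,\cdot)$
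are bounded in $C^{2+\alpha}(B_r)$ for every $\alpha\in(0,1)$, and hence converge to $\psi$ in each of
these spaces. Letting $k\to\infty$ in \eqref{flow} at the time $t_k$, we find that $\psi$ solves \eqref{wave}
in $B_r$ with $c=\oc$. As $x_0\in E_\psi$ is arbitrary, $\psi$ is a generalized traveling wave with speed $\oc$.
It minimizes $F_\oc$ by Lemma \ref{minimal}.
\end{proof}

The proof of \eqref{CNthm} is now complete. We end by recovering three further results of \cite{CN}.
The first is immediate from Theorem \ref{main} and Lemma \ref{minimal}.

\begin{corollary}
There is a generalized traveling wave with speed $\oc$, and there is none with a larger speed.
\end{corollary}

\begin{corollary}
Suppose that \eqref{wave} with $c=\oc$ has a solution $\psi_0\in C^2(\T^n)$. Then, as $t\to+\infty$,
$u(t,\cdot)-\oc t$ converges in $C^{2+\alpha}(\T^n)$, for all $\alpha\in(0,1)$, to a solution of the same equation.
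\end{corollary}

\begin{proof}
Comparison with $\psi_0+\oc t$ shows that $u-\oc t$ is bounded. Thus $E_\psi=\T^n$ in Theorem \ref{main}, and
every diverging sequence of times has a subsequence along which $u-\oc t$ converges in $C^{2+\alpha}(\T^n)$ to
a solution $\psi_1$ of \eqref{wave}. By comparison, $\|u(t,\cdot)-\oc t-\psi_1\|_\infty$ is nonincreasing.
It therefore tends to $0$, and $\psi_1$ does not depend on the sequence.
\end{proof}

\begin{proposition}
There is a constant $C$ such that $m(T)\le\oc T+C+(\log T)/\oc$ for all $T\ge1$.
\end{proposition}

\begin{proof}
As in \cite{CN}, we combine \eqref{diss} with the Cauchy--Schwarz inequality. Let $M$ be the maximum of
$m(t)-\oc t$ on $[1,T]$, attained at $t^*$, and set
\[
f:=\Big(e^{\oc(u-\oc t)/2}-\tfrac12e^{\oc M/2}\Big)^+\qquad\text{on }[1,T]\times\T^n .
\]
Where $f>0$ we have $\tw>-(2\log2)/\oc$, so that $|Du|\le C$ by \eqref{grad}. Hence \eqref{diss} gives
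$\iint f_t^2\le C$, and $\|f(t^*,\cdot)\|_{L^2}\le\|f(1,\cdot)\|_{L^2}+C\sqrt T\le C\sqrt T$, with constants
independent of $T$. By Proposition \ref{lip}, $f(t^*,\cdot)\ge\frac14e^{\oc M/2}$ on a ball of fixed radius around a
maximum point of $u(t^*,\cdot)$. Thus $e^{\oc M}\le CT$.
\end{proof}

\begin{remark}\label{wp}
Theorem \ref{exist} itself requires only Proposition \ref{lip} and the theory of uniformly parabolic equations
\cite{LSU}. For smooth $u_0$, that theory gives a solution for a short time, which continues as long as $Du$ stays
bounded. The proof of \eqref{grad} at time $T$ uses the solution only on $[0,T]$, and
$-\tw\le\omega+2\gamma t$ by comparison, so the solution is global. For Lipschitz $u_0$, the solutions with
mollified data converge uniformly by comparison, and the limit is a classical solution for $t>0$ by
\eqref{grad} and the interior estimates.
\end{remark}

\end{document}
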